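\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Semi-Algebraic Biclique Partitions in the Plane\\ Without Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ consist of $m$ points in the plane, and let $\Sigma$ consist of $n$ planar semi-algebraic regions of constant complexity with $s$ degrees of freedom. Agarwal, Ezra, and Sharir proved that the containment relation between $\Sigma$ and $P$ can be partitioned into bicliques of total size
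$O^*\bigl(m^{\frac{2s}{5s-4}}n^{\frac{5s-6}{5s-4}}+m^{2/3}n^{2/3}+m+n\bigr)$,
within the same expected time. We give a simpler proof of this theorem.

The known proofs dualize twice, once through the duality between points and pseudo-lines, and once through a polynomial partition of the $s$-dimensional space of regions. We replace both steps by one elementary sampling lemma. It uses only envelopes of arcs and a bound on the number of ways in which the arcs can split a finite point set. We also include a short proof of the result on cutting arcs into pseudo-segments, which the known proofs import. No general position is assumed.
\end{abstract}

\section{Introduction}

In range searching we are given a set $P$ of $m$ points, and we wish to find the number, or the total weight, of the points in each of $n$ query regions. The problem is \emph{off-line} if all the regions are known in advance. Its complexity tends to follow the number of incidences that $m$ points can have with the boundaries of $n$ regions. For algebraic plane curves of bounded degree that come from an $s$-dimensional family and share no components, Sharir and Zahl~\cite{SZ} bounded the number of incidences by\footnote{Let $M=m+n$ be the size of the original input. The notation $O^*(\cdot)$ hides a factor $M^\varepsilon$, where $\varepsilon>0$ is an arbitrarily small constant on which the algorithm and the other constants may depend. The notation $\Ot(\cdot)$ hides a constant power of $\log M$. The value of $M$ stays the same when we pass to subproblems.}
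\begin{equation}\label{eq:main}
O^*\Bigl(m^{\frac{2s}{5s-4}}n^{\frac{5s-6}{5s-4}}+m^{2/3}n^{2/3}+m+n\Bigr).
\end{equation}
Agarwal, Ezra, and Sharir~\cite{AES} showed that off-line semi-algebraic range searching in the plane can be performed within this bound. The purpose of this paper is to prove their theorem, including its running time, with less machinery.

\paragraph{Problem statement.}
Fix a Boolean combination $\Phi(\mathbf u,x,y)$ of $O(1)$ polynomial inequalities of constant degree, where $\mathbf u\in\R^s$ and $s\ge1$ is a constant. Each $\mathbf u$ specifies the region $\{(x,y)\mid\Phi(\mathbf u,x,y)\}$, and such regions are said to have \emph{parametric dimension} $s$. For a set $\Sigma$ of regions and a set $P$ of points, write $\Sigma\mathop{\Phi}P$ for the set of pairs $(\sigma,p)\in\Sigma\times P$ with $p\in\sigma$.

A \emph{block} is a product $A\times Q$ of a set of regions (or of arcs) and a set of points, stored as two lists. Empty blocks are always discarded. For a family $\F$ of blocks, put
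\[
\nn(\F)=\sum_{A\times Q\in\F}|A|
\qquad\text{and}\qquad
\mm(\F)=\sum_{A\times Q\in\F}|Q| .
\]
A block contained in $\Sigma\mathop{\Phi}P$ is a \emph{biclique}. We want a \emph{biclique partition}, that is, a partition $\F$ of $\Sigma\mathop{\Phi}P$ into bicliques, whose \emph{size} $\nn(\F)+\mm(\F)$ is small. We work in the usual real RAM model, in which an operation on $O(1)$ semi-algebraic sets of constant complexity takes constant time. Sets of regions and of arcs may contain repeated elements.

\paragraph{Related work.}
We know of two proofs of the bound~\eqref{eq:main} for biclique partitions. Both import the theorem that $n$ algebraic arcs can be cut into $O^*(n^{3/2})$ pseudo-segments~\cite{SZ}, in its algorithmic form~\cite{AAEZ}.

The original proof~\cite{AES} treats the pseudo-segments with the duality algorithm of Agarwal and Sharir~\cite{AS05} and two levels of cuttings in the dual plane. It improves the resulting bound with intersection-sensitive cuttings in the primal plane. It then moves to $\R^s$ and applies the multilevel polynomial partitions of Matou\v{s}ek and Pat\'akov\'a~\cite{MP}, recursing on the size of the input, on the dimension of a variety, and on the inequalities of $\Phi$.

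Independently, Chan, Cheng, and Zheng~\cite{CCZ} obtained an on-line point-enclosure structure that implies the same result. For pseudo-lines, they carry Matou\v{s}ek's partition theorem~\cite{Mat92a} through the same duality, and supplement it with a test-set argument and an algorithm for equivalence classes of pseudo-lines. Their full trade-off again uses partition trees in $\R^s$. Recently, Chan and Zheng~\cite{CZ} lowered the number of pseudo-segments in the special cases of circles and parabolas.

Our proof draws on several older ideas. That a small shatter function leads to low crossing numbers goes back to Chazelle and Welzl~\cite{CW}. Classifying sets by their traces on a sample, and measuring how one more random element splits the classes, is the method of the proofs by Haussler and by Chazelle of the packing lemma (see~\cite{Hau} and~\cite[Chapter~5]{Mat99}). Trace classes of samples are used algorithmically in~\cite{DK,DKP}. Envelopes of samples of doubling sizes are a simple form of shallow cuttings~\cite{Chan,CS,Mat92b}. Shatter functions are applied to incidence problems by Fox et al.~\cite{FPSSZ}, and, together with shallow cuttings, by Chan and Har-Peled~\cite{CH}.

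\paragraph{Our results.}
We give a new proof of the following theorem.

\begin{theorem}[Agarwal, Ezra, and Sharir~\cite{AES}]\label{thm:main}
Given a set $P$ of $m$ points in $\R^2$ and a set $\Sigma$ of $n$ semi-algebraic regions of constant complexity and parametric dimension $s$, a randomized algorithm computes a biclique partition of $\Sigma\mathop{\Phi}P$. Both the size of the partition and the expected running time are
\[
O^*\Bigl(m^{\frac{2s}{5s-4}}n^{\frac{5s-6}{5s-4}}+m^{2/3}n^{2/3}+m+n\Bigr).
\]
\end{theorem}

Adding up the weights on one side of each biclique, and passing the sum to each element on the other side, gives the application to range searching.

\begin{corollary}[\cite{AES}]
Suppose that the points and the regions have weights in a commutative semigroup. The total weight of the points in each region, and the total weight of the regions containing each point, can all be found in expected time~\eqref{eq:main}.
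\end{corollary}

Our main observation is that both dual spaces of the earlier proofs can be replaced by a count. Suppose that a family of arcs splits any $r$ points in only $O(r^d)$ ways. In Section~\ref{sec:first} we show, by sampling first points and then arcs, that the arcs can be grouped essentially as well as a partition tree groups points of $\R^d$. The price is that an arc may join several groups, and that the crossing number is bounded only on average over $P$. Neither matters for an off-line problem. We use this one lemma twice: with $d=2$ for pseudo-segments (Section~\ref{sec:second}), and with $d=s$ for the original regions (Section~\ref{sec:final}).

As a result we need no pseudo-line duality, no simplicial partition theorem, no intersection-sensitive cuttings, and no polynomial partitions of $\R^s$ or of its subvarieties. The exponents in~\eqref{eq:main} come from substituting two parameters into one explicit bound. What we keep from the earlier proofs is their three-step plan and their use of pseudo-segments and ordinary planar cuttings. Apart from textbook facts, stated where they are used, we quote only the polynomial partition for curves in $\R^3$~\cite{AAEZ,Guth}. Both earlier proofs rely on it too, through the pseudo-segment theorem.

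\section{Bicliques Using Random Sampling: The First Step}\label{sec:first}

An \emph{arc} is the graph of a continuous semi-algebraic function of constant complexity on an interval, called its \emph{span}. We identify an arc with its function. Intervals may be of any type, including unbounded intervals and single points. A \emph{trapezoid} with span $I$ is a set
\[
\{(x,y)\mid x\in I,\ f(x)<y<g(x)\},
\]
where $f$ and $g$, its \emph{edges}, are arcs with span $I$. Each of the two inequalities may also be non-strict, or be omitted together with its edge. In particular, arcs, vertical segments, and points are trapezoids.

A \emph{tie rule} declares either that the points on an arc always count as above it, or that they always count as below it. Under a tie rule, an arc splits the points over its span into an upper and a lower part. Let $d\ge1$ be a constant integer. A family of arcs has \emph{shatter exponent} $d$ if the following holds for both tie rules and every nonempty finite $R\subset\R^2$: the arcs whose spans contain all the abscissae of $R$ split $R$ in $O(|R|^d)$ different ways. This property passes to subfamilies.

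In this section we reduce a problem on trapezoids whose edges have shatter exponent $d$ to subproblems with few trapezoids each.

\subsection{Overview of the algorithm}

Until Section~\ref{sec:together} we fix a tie rule and an interval $W$. All arcs are defined over $W$, and $P$ is a set of $m$ points in $W\times\R$. A block of arcs and points is \emph{homogeneous} if all its points are above all its arcs, or all its points are below all its arcs. One round of the algorithm has two steps.
\begin{description}
\item[(i)] We sample points, and put two arcs in the same class if they split the sample in the same way. A typical point of $P$ then divides few classes, and cuts few arcs off them.
\item[(ii)] In each class we sample arcs. A point that cuts few arcs off the class tends to lie above the upper envelope, or below the lower envelope, of a large sample. Few arcs pass there, so the point is left with few arcs to examine.
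\end{description}
We describe Step~(ii) first. It uses the standard bound on envelopes.

\begin{fact}[Envelopes~\cite{SA}]\label{fact:env}
Given $t$ arcs over $W$, one can partition $W$, in $\Ot(t)$ time, into $\Ot(t)$ intervals, and find for each interval an arc that is highest throughout it. The same holds for lowest arcs.
\end{fact}

Overlapping arcs are allowed here. If ties are broken by index, any two arcs change order $O(1)$ times, which is all that the Davenport--Schinzel bound requires.

\subsection{Partitioning a single class}

Let $C$ be a set of $n$ arcs and let $h\ge1$ be an integer. A point $p$ divides $C$ into the arcs that $p$ is above and the arcs that $p$ is below. Let $\mu_C(p)$ be the size of the smaller part. We partition $C\times P$ into homogeneous blocks and a family $\Sm$ of blocks with at most $h$ arcs each, so that $p$ occurs in roughly $\ceil{\mu_C(p)/h}$ blocks of $\Sm$.

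First we use the two envelopes of $C$ to find the points with $\mu_C(p)=0$. They form two homogeneous blocks with $C$, and we remove them.

Let $T$ be the smallest power of two with $T\ge\ceil{n/h}$. Draw $g_1,\dots,g_T$ from $C$ uniformly and independently. For each remaining point $p$, let $t(p)$ be the largest $t\in\{1,2,4,\dots,T\}$ such that $p$ is above all of $g_1,\dots,g_t$ or below all of them.

For each $t\in\{1,2,4,\dots,T\}$, apply Fact~\ref{fact:env} to $g_1,\dots,g_t$. For each resulting interval $J$, with highest arc $g$, put
\begin{align*}
L&=\{f\in C\mid f(x)>g(x)\text{ for some }x\in J\},\\
Q&=\{p\in P\cap(J\times\R)\mid t(p)=t\text{ and $p$ is above $g$}\}.
\end{align*}
The block $(C\setminus L)\times Q$ is homogeneous. We divide the list $L$ arbitrarily into $\ceil{|L|/h}$ groups of at most $h$ arcs, and put the product of each group with $Q$ into $\Sm$. Points below $g_1,\dots,g_{t(p)}$ are treated symmetrically, with lowest arcs. Each remaining point belongs to exactly one set $Q$, so we have partitioned $C\times P$.

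We first bound the lists. For a fixed $g\in C$, the sets $\{x\in W\mid f(x)>g(x)\}$, for $f\in C$, have $O(n)$ endpoints in total. Hence the formula for $L$ yields only $O(n^3)$ different sets as $g$ ranges over $C$ and $J$ over all intervals. A list formed for the value $t$ contains none of $g_1,\dots,g_t$. A fixed set of more than $c(n/t)\ln(2n)$ arcs has this property with probability at most $(2n)^{-c}$. For a large constant $c$, the union bound shows that, with probability at least $1/2$, all the lists formed for all values of $t$ satisfy
\[
|L|\le c(n/t)\ln(2n).
\]
We redraw the sample until this holds. Doing so at most doubles the expectation of any nonnegative function of the sample.

There are $\Ot(t)$ lists for each $t$. So the lists have total size $\Ot(n)$, and the number of blocks is $\Ot(T+n/h)=\Ot(T)$. Computing the values $t(p)$, the lists, and the blocks by brute force takes $\Ot((m+n)T)$ expected time.

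It remains to bound $\mm(\Sm)$. A remaining point $p$ occurs in $\Ot\bigl(1+\frac{n}{t(p)h}\bigr)$ blocks of $\Sm$. If $t(p)=t<T$, then $g_1,\dots,g_{2t}$ include arcs from both parts into which $p$ divides $C$, and in particular one from the smaller part. For a single draw of the sample this has probability at most $2t\mu_C(p)/n$. Summing over the powers of two,
\[
\E\Bigl[\frac{n}{t(p)h}\Bigr]
\le\frac{n}{Th}+\sum_{t<T}\frac{2t\mu_C(p)}{n}\cdot\frac{n}{th}
\le1+\frac{2\mu_C(p)}{h}\log_2T .
\]
As $\mu_C(p)\ge1$, the point occurs in $\Ot(\ceil{\mu_C(p)/h})$ blocks of $\Sm$ in expectation. The removed points occur in none. We have proved the following.

\begin{lemma}\label{lem:class}
In expected time $\Ot((m+n)\ceil{n/h})$, the product $C\times P$ can be partitioned into $\Ot(\ceil{n/h})$ homogeneous blocks and a family $\Sm$ of blocks with at most $h$ arcs each, such that
\[
\nn(\Sm)=\Ot(n)\qquad\text{and}\qquad
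\E\,\mm(\Sm)=\Ot\Bigl(\sum_{p\in P}\ceil{\mu_C(p)/h}\Bigr).
\]
\end{lemma}

\subsection{Forming the classes}

Let $\Gamma$ be a set of $n$ arcs with shatter exponent $d$, let $r\ge1$ be an integer, and put $h=\ceil{n/r^d}$. Draw $p_1,\dots,p_r$ from $P$ uniformly and independently. For $1\le j\le r+1$, let $\C_j$ be the partition of $\Gamma$ into classes of arcs that split $\{p_1,\dots,p_{j-1}\}$ in the same way. The algorithm picks $i\in\{1,\dots,r\}$ uniformly at random, and applies Lemma~\ref{lem:class} to $C\times P$ for each class $C\in\C_i$.

There are $O(r^d)$ classes, so $\sum_{C\in\C_i}\ceil{|C|/h}=O(r^d)$. We therefore get $\Ot(r^d)$ homogeneous blocks, in $\Ot((m+n)r^d)$ expected time, including the time to form the classes. The other blocks form a family $\Sm$ with $\nn(\Sm)=\Ot(n)$.

To bound $\mm(\Sm)$, follow the successive refinements $\C_1,\C_2,\dots,\C_{r+1}$. A class $C\in\C_j$ breaks in two exactly when $\mu_C(p_j)>0$, and $\mu_C(p_j)$ is then the size of the smaller piece. The total number of breaks is $|\C_{r+1}|-1=O(r^d)$. An arc falls in the smaller piece at most $\log_2n$ times, since each time its class shrinks by a factor of at least two. Thus, for every sample,
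\[
\sum_{j=1}^r\sum_{C\in\C_j}\ceil{\mu_C(p_j)/h}\le O(r^d)+\frac{n\log_2n}{h}=\Ot(r^d).
\]
The point $p_j$ is uniform in $P$ and independent of $\C_j$. Hence
\[
\E\sum_{C\in\C_i}\sum_{p\in P}\ceil{\mu_C(p)/h}
=\frac mr\;\E\sum_{j=1}^r\sum_{C\in\C_j}\ceil{\mu_C(p_j)/h}
=\Ot(mr^{d-1}).
\]
This completes the analysis of one round.

\begin{lemma}\label{lem:round}
In expected time $\Ot((m+n)r^d)$, the product $\Gamma\times P$ can be partitioned into $\Ot(r^d)$ homogeneous blocks and a family $\Sm$ of blocks with at most $\ceil{n/r^d}$ arcs each, such that $\nn(\Sm)=\Ot(n)$ and $\E\,\mm(\Sm)=\Ot(mr^{d-1})$.
\end{lemma}

\subsection{Putting it all together}\label{sec:together}

Now let $P$ be any set of $m$ points, and let $\Psi$ be a set of $N$ trapezoids whose edges have shatter exponent $d$. Let $1\le b\le w\le M$ be integers, and suppose that no abscissa lies in more than $w$ of the spans. Each of the two inequalities of a trapezoid is strict, non-strict, or omitted. We treat the nine types separately, so assume that all the trapezoids have the same type.

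Sort $P$ by abscissa and build a balanced binary tree on it. Let $P_v$ be the set of points under the node $v$. As in a segment tree, the points over the span of a trapezoid form a disjoint union of $\Ot(1)$ sets $P_v$, and we store the trapezoid in a list $\Psi_v$ at each of these nodes. The blocks $\Psi_v\times P_v$ are disjoint and cover $\Psi\mathop{\Phi}P$. They have $\nn=\Ot(N)$, $\mm=\Ot(m)$, and $|\Psi_v|\le w$. In each of them, all the edges are defined over the interval spanned by the abscissae of the points. Only the inequalities on $y$ remain to be checked, and we call them \emph{pending}.

Put $r=\ceil{M^\delta}$, for a small constant $\delta>0$. We process each block recursively. If it has no pending inequality, it is a biclique and we output it. We also output it if it has at most $b$ trapezoids. Otherwise we apply Lemma~\ref{lem:round} to the edges of its first pending inequality, with the tie rule that matches this inequality, and continue with two kinds of steps.
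\begin{description}
\item[Shrinking.] We recurse on each block of $\Sm$, with the same pending inequalities.
\item[Resolving.] On a homogeneous block, the inequality fails for all pairs or holds for all pairs. In the first case we discard the block. In the second we recurse on it, and the inequality is no longer pending.
\end{description}
The output blocks are disjoint and cover $\Psi\mathop{\Phi}P$.

Let $\ell\ge0$ be the smallest integer with $r^{d\ell}\ge w/b$. Then $\ell\le\ceil{1/\delta}$ and $r^{d\ell}\le r^dw/b$. After $\ell$ shrinking steps, a block has at most $\ceil{w/r^{d\ell}}\le b$ trapezoids. So a branch of the recursion has at most $\ell$ shrinking steps and at most two resolving steps, and only $O(1)$ sequences of kinds of steps can occur.

Fix one such sequence, and follow the family of all the blocks that it produces. By Lemma~\ref{lem:round}, a shrinking step multiplies $\nn$ by $\Ot(1)$ and $\E\,\mm$ by $\Ot(r^{d-1})$. A resolving step multiplies each of them by $\Ot(r^d)$, since it replaces a block by that many sub-blocks. Summing over the sequences, all the blocks of the recursion together satisfy
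\[
\nn=\Ot(Nr^{2d}),\qquad
\E\,\mm=\Ot\bigl(mr^{(d-1)\ell+2d}\bigr)=\Ot\bigl(m(w/b)^{1-1/d}r^{3d}\bigr).
\]
The expected running time is $\Ot(r^d)$ times the sum of these two bounds. Since $\delta$ can be made arbitrarily small, we arrive at the main result of this section.

\begin{lemma}\label{lem:key}
Let $P$ be a set of $m$ points, and let $1\le b\le w\le M$ be integers. Let $\Psi$ be a set of $N$ trapezoids whose edges have shatter exponent $d$, with no abscissa in more than $w$ of their spans. In expected time $O^*(N+m(w/b)^{1-1/d})$ one can cover $\Psi\mathop{\Phi}P$ by a family $\F$ of disjoint blocks, each of which is a biclique or has at most $b$ trapezoids, such that
\[
\nn(\F)=O^*(N)\qquad\text{and}\qquad\E\,\mm(\F)=O^*\bigl(m(w/b)^{1-1/d}\bigr).
\]
\end{lemma}

\section{Bicliques Using Pseudo-Segments: The Second Step}\label{sec:second}

In this section we obtain a bound for arbitrary trapezoids, with exponents that do not depend on $s$. We cut the edges so that their shatter exponent drops to $2$, and apply Lemma~\ref{lem:key} in each cell of a planar cutting.

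\subsection{Cutting the edges}

Given $n$ arcs, we choose a finite set $K_f$ of \emph{cuts} in the span of each arc $f$, with the following property.
\begin{quote}
$(*)$ Let $J$ be an open interval that lies in the spans of $f$ and $g$ and avoids $K_f\cup K_g$. Then $f-g$ has at most one zero in $J$, or vanishes on all of $J$.
\end{quote}
The argument is a condensed version of those of Sharir and Zahl~\cite{SZ} and Agarwal et al.~\cite{AAEZ}, which build on the lifting of Ellenberg, Solymosi, and Zahl~\cite{ESZ} and on the work of Aronov and Sharir~\cite{ArS} on depth cycles. It uses two general tools. We write $Z(F)$ for the real zero set of $F$.

\begin{fact}[Guth~\cite{Guth}; Agarwal, Aronov, Ezra, and Zahl~\cite{AAEZ}]\label{fact:guth}
Given $n$ semi-algebraic sets in $\R^3$ of constant complexity and dimension at most one, and an integer $D\ge1$, there is a nonzero polynomial $F$ of degree at most $D$ such that each of the $O(D^3)$ components of $\R^3\setminus Z(F)$ meets $O(n/D^2)$ of the sets. These two implied constants do not depend on $D$. For constant $D$, the polynomial and the sets meeting each component can be computed in $O(n)$ expected time.
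\end{fact}

\begin{fact}[Cylindrical decomposition~\cite{BPR}]\label{fact:cad}
Given $O(1)$ polynomials of constant degree in $q=O(1)$ variables, one can partition $\R^q$, in constant time, into $O(1)$ connected semi-algebraic cells of constant complexity, on each of which every polynomial has constant sign. The partition is cylindrical. That is, the projections of the cells along the last coordinate form a cylindrical partition of $\R^{q-1}$, and the cells with a given projection $\beta$ are the graphs of continuous functions $\zeta_1<\dots<\zeta_t$ on $\beta$ and the $t+1$ bands into which these graphs divide $\beta\times\R$.
\end{fact}

Let $D$ be a large constant. If $n$ is below a suitable constant, we cut each pair $f,g$ at the endpoints of the $O(1)$ components of $\{x\mid f(x)=g(x)\}$, which gives~$(*)$. Otherwise, cut each arc $f$ at the $O(1)$ abscissae near which it is not continuously differentiable, and lift the rest of it to the curve
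\[
\hat f=\{(x,f(x),f'(x))\}\subset\R^3 .
\]
Apply Fact~\ref{fact:guth} to the lifts to obtain $F(x,y,z)$, and apply Fact~\ref{fact:cad} to $F,\partial_zF,\dots,\partial_z^DF$. For each cell $\kappa$, the abscissae at which $\hat f$ lies in $\kappa$ form $O(1)$ intervals, and we cut $f$ at their endpoints. Finally, for each component of $\R^3\setminus Z(F)$, we recurse on the original, uncut arcs whose lifts meet it, and add the resulting cuts.

The number of cuts and the expected time both obey the recurrence
\[
X(n)\le O(D^3)\,X\bigl(O(n/D^2)\bigr)+O_D(n).
\]
Its solution is $O(n^{3/2+\varepsilon})$ when $D$ is large enough in terms of $\varepsilon$.

We prove $(*)$ by induction. Over $J$, the lift $\hat f$ stays in one cell $\kappa$, and $\hat g$ stays in one cell $\kappa'$. Suppose that $f-g$ has a zero in $J$. Then the projections of $\kappa$ and $\kappa'$ meet, so they are the same planar cell $\beta$. If $\beta$ is not open, it is the graph of a function of $x$, and $f=g$ on $J$. If $\beta$ is open, there are three cases.
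\begin{description}
\item[(a)] $\kappa\ne\kappa'$. One of these cells lies above the other over all of $\beta$. So $f'-g'$ has the same nonzero sign at all the zeros of $f-g$ in $J$. These zeros are therefore isolated, and two consecutive ones would have opposite signs of $f'-g'$. Hence there is only one.
\item[(b)] $\kappa=\kappa'$ and $F\ne0$ on $\kappa$. Both lifts meet the component of $\R^3\setminus Z(F)$ that contains $\kappa$, and $(*)$ holds by induction.
\item[(c)] $\kappa=\kappa'\subseteq Z(F)$. Since $F$ vanishes on no open set, $\kappa$ is the graph of a function $\zeta$ on $\beta$. Some $\partial_z^jF$ is nonzero on $\kappa$, for otherwise $F$ would vanish on $\beta\times\R$. Take the smallest such $j$. The implicit function theorem, applied to $\partial_z^{j-1}F$, shows that $\zeta$ is smooth. Now $f$ and $g$ both solve $y'=\zeta(x,y)$ on $J$, and they agree at one point. By uniqueness of solutions, $f=g$ on $J$.
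\end{description}
This establishes the following.

\begin{lemma}[cf.~\cite{AAEZ,SZ}]\label{lem:cuts}
For any $n$ arcs, sets $K_f$ that satisfy $(*)$ and have total size $O^*(n^{3/2})$ can be computed in expected time $O^*(n^{3/2})$.
\end{lemma}

\subsection{Biclique partition for trapezoids}

Let $\Sigma$ be a set of $n$ trapezoids, let $P$ be a set of $m$ points, and let $1\le k\le M$ be an integer. A set $\sigma$ \emph{crosses} a set $\tau$ if it meets $\tau$ without containing it.

\begin{fact}[Hierarchical planar cuttings~\cite{AM,Cha,Cla}]\label{fact:cutting}
In expected time $O^*(n+n^2/k)$ one can construct a tree of constant degree and logarithmic depth whose nodes $\tau$ are trapezoids, each with a list $\Sigma_\tau$. The root is $\R^2$ and has the list $\Sigma$. The children of a node partition it, and the list of a child consists of the members of $\Sigma$ that cross it. Each leaf has $|\Sigma_\tau|\le k$, and $\sum_\tau|\Sigma_\tau|=O^*(n+n^2/k)$.
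\end{fact}

This is the usual construction. A node with $|\Sigma_\tau|>k$ is refined by the vertical decomposition, with cells of all dimensions, of a random sample of $\Sigma_\tau$ of a large constant size $t$. This gives $O(t^2)$ children, whose lists are shorter by a factor $\Omega(t/\log t)$.

We build this tree and find the sets $P_\tau=P\cap\tau$ by moving each point down from the root. For each node $\tau$ with parent $\tau'$, we output the biclique
\[
\{\sigma\in\Sigma_{\tau'}\mid\tau\subseteq\sigma\}\times P_\tau .
\]
All this takes $O^*(m+n+n^2/k)$ expected time. If $p\in\sigma$, then either $\sigma$ leaves the list at a unique node on the path of $p$, and the pair is output there, or $(\sigma,p)\in\Sigma_\tau\times P_\tau$ for the leaf $\tau$ containing $p$. So it remains to handle the leaves.

We apply Lemma~\ref{lem:cuts} once, to all the edges of $\Sigma$, and sort each set $K_f$. As in~\cite{CCZ}, each cut will be charged to a single leaf.

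Fix a leaf $\tau$ and a trapezoid $\sigma\in\Sigma_\tau$. Every vertical line meets $\tau$ in a connected set. We can therefore divide the common part of the spans of $\sigma$ and $\tau$ into $O(1)$ intervals, over each of which each edge of $\sigma$ stays inside $\tau$, above $\tau$, or below $\tau$. Consider the piece of $\sigma$ over one such interval. An edge outside $\tau$ gives an inequality that holds at all the points of $\tau$ over this interval, or at none. In the first case we omit the edge, and in the second we discard the piece. The surviving edges lie in $\tau$.

Next we divide the span of each piece at the cuts of its surviving edges, found by binary search, making each cut a one-point span of its own. Let $\Psi_\tau$ be the set of trapezoids obtained in this way from all $\sigma\in\Sigma_\tau$. It has three properties.
\begin{description}
\item[(i)] The pieces of $\sigma$ have disjoint spans, and their union agrees with $\sigma$ inside $\tau$. In particular, no abscissa lies in more than $k$ spans of $\Psi_\tau$.
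\item[(ii)] A cut $x\in K_f$ adds at most two pieces, and only in the leaf that contains $(x,f(x))$. Hence $\sum_\tau|\Psi_\tau|=O^*(n^{3/2}+n^2/k)$, and the sets $\Psi_\tau$ are found within this time.
\item[(iii)] The edges of $\Psi_\tau$ have shatter exponent $2$.
\end{description}
To prove (iii), take three points with abscissae $x_1\le x_2\le x_3$ in the spans of two edges $f$ and $g$. Suppose that the second point is the only one below $f$, and also the only one above $g$. Under either tie rule, $f-g$ is then negative at $x_1$ and $x_3$ and positive at $x_2$. So it has two zeros in $(x_1,x_3)$ and does not vanish identically there. This interval contains no cut of either edge, which contradicts~$(*)$. Thus no three points are split in all eight ways. By the Sauer--Shelah lemma~\cite[Chapter~5]{Mat99}, a family of subsets of $R$ that shatters no three elements has $O(|R|^2)$ members, and (iii) follows.

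We now apply Lemma~\ref{lem:key} to $\Psi_\tau$ and $P_\tau$, with $d=2$, $w=k$, and $b=1$. A block with a single trapezoid is turned into a biclique by deleting the points outside that trapezoid. This yields a biclique partition of $\Psi_\tau\mathop{\Phi}P_\tau$ in expected time $O^*(|\Psi_\tau|+|P_\tau|\sqrt k)$. By (i), replacing each piece by its original trapezoid gives a biclique partition of $\Sigma_\tau\mathop{\Phi}P_\tau$. Summing over the leaves and using (ii), we obtain the result of this section.

\begin{lemma}\label{lem:plane}
For any set $\Sigma$ of $n$ trapezoids, any set $P$ of $m$ points, and any integer $1\le k\le M$, a biclique partition of $\Sigma\mathop{\Phi}P$ can be computed in expected time
\[
O^*\bigl(n^{3/2}+n^2/k+m\sqrt k\bigr).
\]
\end{lemma}

\section{Bicliques Using the Parametric Dimension: The Final Step}\label{sec:final}

Let $P$ and $\Sigma$ be as in Theorem~\ref{thm:main}. When $m$ is small, the term $n^{3/2}$ of Lemma~\ref{lem:plane} is too large. We reduce it by first dividing the regions into small groups, again with Lemma~\ref{lem:key}. The parametric dimension enters through the following count.

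\begin{fact}[Sign patterns~\cite{BPR}]\label{fact:signs}
Given $t\ge1$ semi-algebraic subsets of $\R^s$ of constant complexity, the points of $\R^s$ have $O(t^s)$ different patterns of membership in these subsets.
\end{fact}

\subsection{Algorithm}

Apply Fact~\ref{fact:cad} once to the polynomials of $\Phi$, with the variables in the order $(\mathbf u,x,y)$. This writes the set defined by $\Phi$ as a disjoint union of $O(1)$ cells. The fiber of a cell over a fixed $\mathbf u$ is empty or a trapezoid, and the region specified by $\mathbf u$ is the disjoint union of these fibers. We may therefore treat each cell separately and take the union of the resulting partitions. So assume that $\Sigma$ consists of at most $n$ trapezoids, all of them fibers of one cell.

The lower edges, if present, have the form $\zeta(\mathbf u,\cdot)$ for a single semi-algebraic function $\zeta$ of constant complexity. Fix a tie rule and a point $p$. The vectors $\mathbf u$ for which $p$ lies over the span of this edge, and above the edge, form a semi-algebraic subset of $\R^s$ of constant complexity. By Fact~\ref{fact:signs}, the lower edges split a finite set $R$ in $O(|R|^s)$ ways. The same holds for the upper edges. Thus the edges of $\Sigma$ have shatter exponent $s$.

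The algorithm has two integer parameters $b,k\in[1,n]$. It applies Lemma~\ref{lem:key} to $\Sigma$ and $P$, with $d=s$ and $w=n$, and obtains a family $\F$. The blocks of $\F$ with more than $b$ trapezoids are bicliques, and it outputs them. To each of the other blocks it applies Lemma~\ref{lem:plane}, with parameter $k$. The blocks of $\F$ are disjoint and cover $\Sigma\mathop{\Phi}P$, so the output is a biclique partition.

\subsection{Analysis}

By Lemma~\ref{lem:plane}, a block $A\times Q$ with $|A|\le b$ takes expected time $O^*\bigl(|A|(\sqrt b+b/k)+|Q|\sqrt k\bigr)$. With the bounds on $\nn(\F)$ and $\E\,\mm(\F)$ from Lemma~\ref{lem:key}, the total expected time is
\begin{equation}\label{eq:total}
O^*\Bigl(n\sqrt b+\frac{nb}{k}+m\Bigl(\frac nb\Bigr)^{1-1/s}\sqrt k\Bigr).
\end{equation}

Suppose first that $m\le n^{5/4}$. Take $b=\ceil{(m^s/n)^{4/(5s-4)}}$, which is at most $n$, and $k=\ceil{\sqrt b}$. The second term of~\eqref{eq:total} is at most the first. Up to a constant factor, the third term is
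\[
m\Bigl(\frac nb\Bigr)^{1-1/s}b^{1/4}
=n\sqrt b\cdot\Bigl(\frac{m^s/n}{b^{(5s-4)/4}}\Bigr)^{1/s}\le n\sqrt b .
\]
Finally, $n\sqrt b\le n+m^{\frac{2s}{5s-4}}n^{\frac{5s-6}{5s-4}}$.

Suppose next that $m>n^{5/4}$. Take $b=n$ and $k=\ceil{n^{4/3}/m^{2/3}}$, which is at most $n$. The first two terms of~\eqref{eq:total} are $n^{3/2}$ and $n^2/k$, and both are at most $m^{2/3}n^{2/3}$. The third is $m\sqrt k\le m+m^{2/3}n^{2/3}$.

In both cases the expected time is within~\eqref{eq:main}. So is the expected size of the partition, because the algorithm writes it out explicitly. We repeat the algorithm whenever the size exceeds twice this bound on its expectation. By Markov's inequality the expected number of trials is at most two, and the size bound then holds with certainty. This proves Theorem~\ref{thm:main}.\hfill$\square$

\section{Conclusion}

We have shown that one sampling lemma in the plane can do the work of both the pseudo-line duality and the partition of the parameter space. After the reduction to trapezoids, the parameters of the regions were used only to count splittings. The proof therefore gives the bound~\eqref{eq:main} for every set of trapezoids of constant complexity whose edges have shatter exponent $s$, however many parameters are needed to describe them.

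The method is off-line by nature, since Lemma~\ref{lem:round} samples from $P$ and bounds only an average over $P$. It does not reprove the on-line point-enclosure result of~\cite{CCZ}. It would be interesting to know whether a weighted version of the lemma can simplify that result as well.

\begin{thebibliography}{99}\small

\bibitem{AAEZ} P.~K. Agarwal, B.~Aronov, E.~Ezra, and J.~Zahl, An efficient algorithm for generalized polynomial partitioning and its applications, \emph{SIAM J. Comput.} 50 (2021), 760--787. arXiv:1812.10269.

\bibitem{AES} P.~K. Agarwal, E.~Ezra, and M.~Sharir, Semi-algebraic off-line range searching and biclique partitions in the plane, \emph{Proc. 40th Internat. Sympos. Comput. Geom.}, 2024, 4:1--4:15.

\bibitem{AM} P.~K. Agarwal and J.~Matou\v{s}ek, On range searching with semialgebraic sets, \emph{Discrete Comput. Geom.} 11 (1994), 393--418.

\bibitem{AS05} P.~K. Agarwal and M.~Sharir, Pseudo-line arrangements: Duality, algorithms, and applications, \emph{SIAM J. Comput.} 34 (2005), 526--552.

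\bibitem{ArS} B.~Aronov and M.~Sharir, Almost tight bounds for eliminating depth cycles in three dimensions, \emph{Discrete Comput. Geom.} 59 (2018), 725--741.

\bibitem{BPR} S.~Basu, R.~Pollack, and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

\bibitem{Chan} T.~M. Chan, Random sampling, halfspace range reporting, and construction of $(\le k)$-levels in three dimensions, \emph{SIAM J. Comput.} 30 (2000), 561--575.

\bibitem{CCZ} T.~M. Chan, P.~Cheng, and D.~W. Zheng, Semialgebraic range stabbing, ray shooting, and intersection counting in the plane, \emph{Proc. 40th Internat. Sympos. Comput. Geom.}, 2024. arXiv:2403.12303.

\bibitem{CH} T.~M. Chan and S.~Har-Peled, On the number of incidences when avoiding an induced biclique in geometric settings, arXiv:2112.14829.

\bibitem{CZ} T.~M. Chan and D.~W. Zheng, Cutting circles and parabolas into fewer pseudosegments, arXiv:2612.08300, 2026.

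\bibitem{Cha} B.~Chazelle, Cutting hyperplanes for divide-and-conquer, \emph{Discrete Comput. Geom.} 9 (1993), 145--158.

\bibitem{CW} B.~Chazelle and E.~Welzl, Quasi-optimal range searching in spaces of finite VC-dimension, \emph{Discrete Comput. Geom.} 4 (1989), 467--489.

\bibitem{Cla} K.~L. Clarkson, New applications of random sampling in computational geometry, \emph{Discrete Comput. Geom.} 2 (1987), 195--222.

\bibitem{CS} K.~L. Clarkson and P.~W. Shor, Applications of random sampling in computational geometry, II, \emph{Discrete Comput. Geom.} 4 (1989), 387--421.

\bibitem{DK} J.~Dreier and C.~Kuske, Near-linear time computation of Welzl orders on graphs with linear neighborhood complexity, arXiv:2602.14625, 2026.

\bibitem{DKP} L.~Duraj, F.~Konieczny, and K.~Pot\c{e}pa, Better diameter algorithms for bounded VC-dimension graphs and geometric intersection graphs, \emph{Proc. 32nd European Sympos. Algorithms}, 2024, 51:1--51:18.

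\bibitem{ESZ} J.~S. Ellenberg, J.~Solymosi, and J.~Zahl, New bounds on curve tangencies and orthogonalities, \emph{Discrete Analysis}, 2016.

\bibitem{FPSSZ} J.~Fox, J.~Pach, A.~Sheffer, A.~Suk, and J.~Zahl, A semi-algebraic version of Zarankiewicz's problem, \emph{J. Eur. Math. Soc.} 19 (2017), 1785--1810.

\bibitem{Guth} L.~Guth, Polynomial partitioning for a set of varieties, \emph{Math. Proc. Cambridge Philos. Soc.} 159 (2015), 459--469.

\bibitem{Hau} D.~Haussler, Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension, \emph{J. Combin. Theory Ser. A} 69 (1995), 217--232.

\bibitem{Mat92a} J.~Matou\v{s}ek, Efficient partition trees, \emph{Discrete Comput. Geom.} 8 (1992), 315--334.

\bibitem{Mat92b} J.~Matou\v{s}ek, Reporting points in halfspaces, \emph{Comput. Geom.} 2 (1992), 169--186.

\bibitem{Mat99} J.~Matou\v{s}ek, \emph{Geometric Discrepancy: An Illustrated Guide}, Springer, 1999.

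\bibitem{MP} J.~Matou\v{s}ek and Z.~Pat\'akov\'a, Multilevel polynomial partitions and simplified range searching, \emph{Discrete Comput. Geom.} 54 (2015), 22--41.

\bibitem{SA} M.~Sharir and P.~K. Agarwal, \emph{Davenport--Schinzel Sequences and Their Geometric Applications}, Cambridge University Press, 1995.

\bibitem{SZ} M.~Sharir and J.~Zahl, Cutting algebraic curves into pseudo-segments and applications, \emph{J. Combin. Theory Ser. A} 150 (2017), 1--35. arXiv:1604.07877.

\end{thebibliography}
\end{document}
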